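\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\def\se{\subseteq}

\begin{document}
\title[Chains of orbits]{Chains of orbits and amenable actions\\ of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Monod determined which free products admit a faithful transitive action with an invariant mean. We give a short proof of their theorem. In all cases, the action is obtained by joining orbits of the two factors end to end.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
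Since von Neumann's analysis of paradoxical decompositions~\cite{vonNeumann}, one has sought to understand which group actions preserve a finitely additive measure.

\begin{definition}
A \emph{mean} on a set $X$ is a finitely additive probability measure defined on all subsets of $X$. An action on $X$ is \emph{amenable} if it preserves some mean.
\end{definition}

Every group acts amenably on a point, so the interest lies in actions that reflect the whole group; compare Greenleaf~\cite{Greenleaf}. Following Glasner and Monod~\cite{GM}, we write
$$\A=\big\{\text{countably infinite groups with a faithful transitive amenable action}\big\}.$$
This class goes well beyond amenable groups: van Douwen~\cite{vanDouwen} showed that it contains $\Z*\Z$.

\subsection{}
For general free products there is an obstruction, which was isolated in~\cite{GM}.

\begin{definition}
A countable group has \emph{property~(F)} if it fixes a point in each of its amenable actions on countable sets. It has \emph{virtually~(F)} if one of its finite index subgroups has property~(F).
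\end{definition}

The purpose of this note is to give a simple proof of the main result of that paper.

\begin{theorem}[Glasner--Monod {\cite[Theorem~1.5]{GM}}]\label{thm:main}
Let $G$ and $H$ be non-trivial countable groups. Then $G*H\notin\A$ if and only if one of the two groups has property~(F) and the other has virtually~(F).
\end{theorem}

\begin{remark}
For us, ``countable'' includes ``finite''. In~\cite{GM} it does not, so that the factors are infinite there. The difference has no effect on property~(F), since a finite set $Z$ with an invariant mean can be replaced by $Z\times\N$, the mean being carried by one copy of $Z$.
\end{remark}

\subsection{}
The substance of the theorem is the existence of the action. The original proof uses F{\o}lner's criterion and two different constructions. The first applies when some factor does not have virtually~(F); it achieves faithfulness by an induction over all words. The second treats the remaining case. It reduces to finitely generated factors, passes to a free product of finite quotients, induces an action from a free subgroup, and then restores faithfulness by a surgery after which transitivity must be proved anew.

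Later work has carried the problem to other groups. Moon~\cite{Moon} and Fima~\cite{Fima} treat amalgams, and more generally groups acting on trees, by Baire category arguments. Azuelos and Gaboriau~\cite{AG} combine a faithful action with an amenable one by means of topological transitivity in the space of subgroups; this recovers in particular the surgery step~\cite[Theorem~3.4]{GM}.

\subsection{}
We use a single explicit construction. Line up orbits of $G$ and of $H$ alternately, attach each to the next at one point, and let each factor act trivially away from its own orbits. Such a \emph{chain} is always transitive. It is faithful as soon as every reduced word is spelled somewhere along it. It is amenable as soon as it contains pieces with invariant means that give arbitrarily little mass to the points where these pieces are attached. The two cases of~\cite{GM} then differ only in the choice of the pieces, which takes a few lines each time. The only outside facts needed are the normal form in free products and Tychonoff's theorem.

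\begin{remark}
The ingredients have precedents. Spelling a word along a path to make it act non-trivially goes back to Schreier~\cite{Schreier}; see Le Boudec, Matte Bon and Salo~\cite{LMS} for its use with free products in the study of growth of actions. Grigorchuk and Nekrashevych~\cite{GN} build amenable actions of free groups from Schreier graphs. A chain of two regular orbits is the permutation action studied by Gheysens and Monod~\cite{Gheysens-Monod}. The idea of letting one factor fix almost all of an amenable set for the other is taken from~\cite[Theorem~3.3]{GM}. Finally, Lemmata~\ref{lem:large} and~\ref{lem:obstruction} below, which we prove in full, are adapted from Lemmata~2.13 and~3.1 of~\cite{GM}. Our contribution is to show that chains suffice for the entire existence statement.
\end{remark}

\subsection{}
Section~\ref{sec:general} contains two elementary facts about means. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} comments on the resulting actions.

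\section{Generalities}\label{sec:general}
\subsection{}
All groups, and all sets on which they act, are countable. We shall obtain invariant means as limits.

\begin{lemma}\label{lem:limit}
Let a group generated by a set $S$ act on $X$. Suppose that for each $k\geq1$ there is a mean $\nu_k$ on $X$ with
$$|\nu_k(s^{-1}A)-\nu_k(A)|\leq 1/k\qquad\forall\, s\in S,\ A\se X.$$
Then the action is amenable.
\end{lemma}

\begin{proof}
The means form a closed subset of the compact space $[0,1]^{\mathcal P(X)}$. A cluster point of $(\nu_k)$ is invariant under $S$ and hence under the group.
\end{proof}

\subsection{}
The failure of the virtual fixed point property will be used as follows.

\begin{lemma}\label{lem:large}
If $H$ does not have virtually~(F), then for every $m\in\N$ there is an amenable $H$-set all of whose orbits have at least $m$ points.
\end{lemma}

\begin{proof}
If $H$ has a subgroup of finite index at least $m$, take its coset space. Otherwise, choose $L<H$ of largest possible finite index. Then $L$ has no proper subgroup of finite index, so its finite orbits are fixed points. Since $L$ fails~(F), there is an $L$-set $Z$ with an invariant mean $\nu$ and with only infinite orbits.

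Let $Y$ be the induced $H$-set, that is, the quotient of $H\times Z$ by $(h\ell,z)\sim(h,\ell z)$ for $\ell\in L$, with $H$ acting on the left. It contains $Z=\{e\}\times Z$ as an $L$-set meeting every $H$-orbit; thus all $H$-orbits are infinite. The mean $A\mapsto\nu(Z\cap h^{-1}A)$ on $Y$ depends only on the coset $hL$. These finitely many means are permuted by $H$, so their average is invariant.
\end{proof}

\section{Chains and Free Products}\label{sec:proof}
Throughout this section, $G$ and $H$ are non-trivial groups; in particular $G*H$ is infinite.

\subsection{}
We begin with the obstruction.

\begin{lemma}\label{lem:obstruction}
If $G$ has property~(F) and $H$ has virtually~(F), then every amenable $G*H$-set has a finite orbit. In particular $G*H\notin\A$.
\end{lemma}

\begin{proof}
Let $\mu$ be an invariant mean on a $G*H$-set $X$. If a subgroup $L$ has property~(F), then its fixed point set $X^L$ has mass one; otherwise $\mu$ could be normalised to an $L$-invariant mean on $X\setminus X^L$, where $L$ fixes no point.

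Let $H_0<H$ have finite index and property~(F), and let $h_1,\ldots,h_n$ represent $H/H_0$. The sets $X^{H_0},\ h_1^{-1}X^G,\ldots,h_n^{-1}X^G$ all have mass one and therefore share a point $x$. Then $Hx=\{h_1x,\ldots,h_nx\}$ is fixed pointwise by $G$, so it is a finite $G*H$-orbit. If $X$ is transitive, it is therefore finite and cannot be faithful.
\end{proof}

\subsection{}
We now describe the construction.

\begin{definition}
A \emph{link of type $G$} is a transitive $G$-set with two distinct marked points, its \emph{entry} and its \emph{exit}. Links of type $H$ are defined in the same way.
\end{definition}

For instance, a non-trivial element $s$ of either factor determines a link $[s]$, namely this factor acting on itself by left multiplication, with entry $e$ and exit $s$.

Consider a finite or infinite sequence $Y_1,Y_2,\ldots$ of links of alternating types. In their disjoint union, identify the exit of each link with the entry of the next. Since entries differ from exits, each link embeds in the quotient, consecutive links share exactly one point, and non-consecutive links are disjoint. In particular, the links of type $G$ are pairwise disjoint. We let $G$ act on each of them in the given way and fix all other points. We do the same for $H$.

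\begin{definition}
The resulting $G*H$-set is called a \emph{chain}. It is a \emph{segment} if it has finitely many links; the entry of the first link and the exit of the last are then its \emph{ends}.
\end{definition}

Note that the two ends of a segment are distinct. We record three observations.
\begin{enumerate}
\item[(i)] \emph{Every chain is transitive.} Indeed, each link lies in one orbit and meets the next link.
\smallskip
\item[(ii)] \emph{Let $C$ be a segment formed by consecutive links of a chain $X$, and let $x\in C$ not be an end of $C$. Then, for $s\in G\cup H$, the point $sx$ is the same whether computed in $C$ or in $X$.} Indeed, $x$ lies in no other link of $X$.
\smallskip
\item[(iii)] \emph{For each $w\neq e$ in $G*H$ there is a segment $C_w$ such that $w$ acts non-trivially on any chain in which the links of $C_w$ occur consecutively.} Indeed, write $w=s_n\cdots s_1$ in reduced form and take the links $[s_1],\ldots,[s_n]$. Each $s_i$ sends the entry of the $i$th link to its exit, so $w$ sends one end of $C_w$ to the other.
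\end{enumerate}

\begin{proposition}\label{prop:chain}
Suppose that for each $k\geq1$ there is a countable disjoint union $U_k$ of segments with a $G*H$-invariant mean $\mu_k$ such that the set $E_k$ of their ends satisfies $\mu_k(E_k)\leq1/k$. Then $G*H\in\A$.
\end{proposition}

\begin{proof}
List in a single sequence all the segments $C_w$ and all the segments making up the sets $U_k$. Between each segment and the next, insert one or two links of the form $[s]$ so that the types alternate. This produces a chain $X$ containing the listed segments as pairwise disjoint subsets. It is transitive by~(i) and faithful by~(iii).

View $U_k$ as a subset of $X$ and define a mean on $X$ by $\nu_k(A)=\mu_k(A\cap U_k)$. Given $s\in G\cup H$ and $A\se X$, consider the set
$$\{u\in U_k:\ su\in A\}.$$
If $su$ is computed in $X$, this set has mass $\nu_k(s^{-1}A)$. If $su$ is computed in $U_k$, it has mass $\nu_k(A)$ by the invariance of $\mu_k$. By~(ii), the two versions of the set agree outside $E_k$. Hence $|\nu_k(s^{-1}A)-\nu_k(A)|\leq1/k$, and $X$ is amenable by Lemma~\ref{lem:limit}.
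\end{proof}

\subsection{}
It remains to supply the segments.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Lemma~\ref{lem:obstruction}. For the other, assume it is not the case that one factor has property~(F) and the other virtually~(F). We fix $k\geq1$ and find $U_k$ as in Proposition~\ref{prop:chain}.

\smallskip

\emph{Suppose that some factor, say $H$, does not have virtually~(F).} By Lemma~\ref{lem:large}, there is an $H$-set $U_k$ with an invariant mean $\mu_k$ whose orbits all have at least $2k$ points. Choose $k$ pairwise disjoint subsets of $U_k$, each meeting every orbit in exactly two points. One of them, $E_k$, has mass at most $1/k$. Regard each orbit as a segment with a single link, its ends being its two points in $E_k$. Since $G$ acts trivially on these segments, $\mu_k$ is $G*H$-invariant.

\smallskip

\emph{Suppose that both factors have virtually~(F).} By our assumption neither has property~(F), so there are proper finite index subgroups $G_0<G$ and $H_0<H$. Mark two points in each of $G/G_0$ and $H/H_0$, and let $U_k$ be a segment with $2k$ links that are alternately copies of these two. It is a finite $G*H$-set with more than $2k$ points. The normalised counting measure is invariant and gives the two ends a total mass less than $1/k$.
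\end{proof}

\section{Remaining remarks}\label{sec:remarks}
\subsection{}
When $H$ is infinite and amenable, the segments $C_w$ alone do the job. A chain containing all of them has a link $[h]$ with $h\in H$. An invariant mean on $H$, placed on this link, vanishes on the two marked points, and $G$ fixes the rest of the link. The mean is therefore invariant under $G*H$. For example, to see that $\Z*\Z\in\A$ it suffices to spell all reduced words along one chain of copies of $\Z$.

\subsection{}
In our actions the factors fix many points. Chains are therefore not a substitute for the constructions of~\cite{vanDouwen} and~\cite{Fima} when one asks in addition that non-trivial elements have only finitely many fixed points.

\end{document}
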